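\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Reg}{\mathrm{Reg}}

\title{The Best Pivot Rule for 2-Opt Takes $(n!)^{1/2+o(1)}$ Iterations in the Worst Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a lower-order factor, the worst-case number of iterations of 2-opt for the Traveling Salesman Problem under the best possible pivot rule. Heimann, Hoang, and Hougardy recently proved that every pivot rule can be forced to make $2^{\Omega(n)}$ iterations on $n$ vertices. We raise this bound to $(n!)^{1/2-o(1)}$. Our instances are metric, and in every iteration there is exactly one improving move. We also prove that the exponent $1/2$ is optimal: a simple deterministic pivot rule stops after at most $(n!)^{1/2+o(1)}$ iterations, for every instance and every initial tour. The main step in this upper bound is to show that the 2-optimal tours of an instance have at most $(n!)^{1/2+o(1)}$ different weights.
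\end{abstract}

\section{Introduction}

A local-search algorithm moves from a solution to a better neighboring solution for as long as one exists. If there are several better neighbors, a \emph{pivot rule} selects one. A single long sequence of improving moves thus shows only that some pivot rule is slow. A lower bound for all pivot rules needs an initial solution from which every improving sequence that ends in a local optimum is long. A problem has the \emph{all-exp property} if this can be achieved with sequences of exponential length.

The 2-opt heuristic for the Traveling Salesman Problem (TSP), which goes back to Croes~\cite{Cro1958}, exchanges two edges of the tour in each iteration. Lueker~\cite{Lue1975} found exponentially long improving sequences for it. Chandra, Karloff, and Tovey~\cite{CKT1999} did so for $k$-opt, which exchanges up to $k$ edges, and Englert, R\"oglin, and V\"ocking~\cite{ERV2014} for 2-opt in the Euclidean plane. Krentel~\cite{Kre1989} obtained the all-exp property for $k$-opt with a large constant $k$. Heimann, Hoang, and Hougardy proved it for $k\ge5$~\cite{HHH2024}, then for $k\ge3$~\cite{HHH2026a}, and finally for $k=2$~\cite[Theorem~1]{HHH2026b}.

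We ask how far this last result can be strengthened. Let $\mathcal D(n)$ be the maximum, over all instances on $n$ vertices and all initial tours, of the least number of improving 2-opt moves that lead to a local optimum. The construction in~\cite{HHH2026b} and the number of tours give
\[
2^{\Omega(n)}\le \mathcal D(n)<(n-1)!/2 .
\]
We are not aware of a substantially better bound on either side. We improve both.

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
For every sufficiently large $n$, there are a metric TSP instance on $n$ vertices, with integer weights of $O(n\log n)$ bits, and an initial tour from which there is exactly one maximal improving 2-opt sequence. This sequence has length at least $\sqrt{n!}\,/(\log n)^{O(n)}$.
\end{restatable}

The size of the weights is optimal up to a constant factor, since each move lowers the weight of the tour by at least one. The uniqueness of the sequence is a further strengthening: the 2-opt instances of~\cite{HHH2026b} allow some moves to be reordered.

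For the upper bound, store the tour as a sequence $(v_0,\dots,v_n)$ with $v_n=v_0$, and give the edge $v_{i-1}v_i$ the position $i$. The move that removes the edges at positions $i<j$ reverses $v_i,\dots,v_{j-1}$. Divide the positions into $\lceil\log n\rceil$ intervals whose sizes differ by at most one. A move is \emph{inner} if both of its positions lie in the same interval. The \emph{block rule} makes an improving inner move whenever there is one, and any improving move otherwise.

\begin{restatable}{theorem}{thmupper}\label{thm:upper}
For every TSP instance on $n$ vertices and every initial tour, 2-opt with the block rule stops after at most $\sqrt{n!}\,(\log n)^{O(n)}$ iterations.
\end{restatable}

\begin{corollary}
$\log\mathcal D(n)=\frac12 n\log n+O(n\log\log n)$. In particular, $\mathcal D(n)=(n!)^{1/2+o(1)}$.
\end{corollary}

The choice of pivot rule in Theorem~\ref{thm:upper} matters, as an arbitrary rule can take $(n!)^{1-o(1)}$ iterations (Remark~\ref{rem:worst}). The theorem rests on the following count.

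\begin{restatable}{theorem}{thmcount}\label{thm:count}
In every TSP instance on $n$ vertices with real edge weights, the 2-optimal tours have at most $\sqrt{n!}\,(\log n)^{O(n)}$ different weights.
\end{restatable}

The closest earlier result is due to Manthey and van Rhijn~\cite{MR2025}. For independent uniform edge weights and $n=2^k+1$, they bound the expected number of 2-optimal tours by $O(1.2098^n\sqrt{n!})$. Theorem~\ref{thm:count} holds in the worst case. There we have to count weights instead of tours, because all tours are 2-optimal if all edges have the same weight. We do not determine the factor $(\log n)^{O(n)}$ in our theorems, and we make no claim about $k$-opt for $k\ge3$.

\paragraph{Overview of the proofs.}
In the constructions of Michel and Scott~\cite{MS2023} and of~\cite{HHH2026b}, each gadget of constant size multiplies the running time by a constant. For Theorem~\ref{thm:lower}, almost every single vertex has to multiply it by about $\sqrt n$. We therefore let the tour perform a backtracking search through perfect matchings of a layered graph that has degree about $\sqrt n$ and no $4$-cycle. The absence of $4$-cycles keeps the matching edges from being exchanged among themselves. Only $o(n)$ vertices remain to control the search, so the control gadgets are shared. One special edge of the tour records the state of the search, and its two ends advance by P\'osa rotations~\cite{Pos1976}. Long forced sequences of rotations are familiar from Thomason's lollipop algorithm~\cite{Tho1978,Kra1999,Cam2001}, where no weight has to decrease. As in reversible simulations~\cite{LMT2000}, the search tree is traversed without a stack.

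The exponent $1/2$ in Theorem~\ref{thm:count} comes from the following observation. Consider two directed paths $u\to v\to z$ and $u\to v'\to z$. An oriented tour that contains $u\to v$ and $v'\to z$ can exchange these edges for $uv'$ and $vz$. A tour that contains $u\to v'$ and $v\to z$ can make the opposite exchange. Unless there is a tie, one of these moves is improving. Hence, in a random 2-optimal tour with nearly independent edges, the ends of a path of length two nearly determine its middle vertex. Two edges then carry entropy about $\log n$ instead of $2\log n$. Ties permit more tours, but they also make many edge sets have the same weight, and we show that the second effect compensates for the first.

\paragraph{Outline.}
Section~\ref{sec:prelims} fixes the terminology. Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:lower}, and Section~\ref{sec:upper} those of Theorems~\ref{thm:count} and~\ref{thm:upper}. Neither of these two sections depends on the other, and each has its own notation.

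\section{Preliminaries}\label{sec:prelims}

Logarithms are natural unless a base is given, and $n$ is sufficiently large throughout. All implied constants are absolute.

\subsection{TSP with the 2-opt neighborhood}
An instance is a complete graph with edge weights $w$, and a \emph{tour} is a Hamiltonian cycle. The weight of a tour or path is the sum of its edge weights. If an oriented tour traverses the disjoint edges $ab$ and $a'b'$ in these directions, then replacing them by $aa'$ and $bb'$ is a \emph{2-opt move}. A move is \emph{improving} if it strictly lowers the weight. A tour without an improving move is \emph{2-optimal}, and an improving sequence is \emph{maximal} if it ends in such a tour.

\subsection{Rotations}
Let $P=(v_1,\dots,v_k)$ be a Hamiltonian path of a graph. We keep $v_1$ fixed and call $v_k$ the \emph{tip} of $P$. If $v_iv_k$ is an edge and $i<k-1$, the \emph{rotation at the pivot $v_i$} replaces $P$ by
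\[
(v_1,\dots,v_i,v_k,v_{k-1},\dots,v_{i+1}).
\]
We say that it \emph{leads to} the new tip $v_{i+1}$. A rotation of $P$ is determined by its pivot, and also by its new tip. A second rotation at the same pivot undoes it.

\subsection{Entropy}
We use the standard properties of entropy $H$, mutual information $I$, and relative entropy $\KL$. A nonnegative integer random variable with mean at most $a$ has entropy at most $1+\log(1+a)$. If an event has probability $0$ under $\mu$ and probability $\gamma$ under $\nu$, then
\begin{equation}\label{eq:null}
\KL(\mu\,\|\,\nu)\ge-\log(1-\gamma)\ge\gamma .
\end{equation}
We also need Marton's transportation inequality.

\begin{lemma}[Marton~\cite{Mar1986}]\label{lem:marton}
Let $\mu$ and $\nu$ be distributions on a product of $\ell$ finite sets, where $\nu$ is a product distribution. There is a coupling of $\mu$ and $\nu$ in which the expected number of differing coordinates is at most $\sqrt{\ell\,\KL(\mu\,\|\,\nu)/2}$.
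\end{lemma}

\section{\texorpdfstring{Every pivot rule can need $(n!)^{1/2-o(1)}$ iterations}{The lower bound}}\label{sec:lower}

The goal of this section is the lower bound.

\thmlower*

We first show that 2-opt can simulate rotations that are steered by a finite control. Then we implement a backtracking search by such rotations.

\subsection{Registers}
A register is a graph whose tip can walk on a prescribed tree and do nothing else.

\begin{lemma}\label{lem:register}
For every tree $\mathcal T$ there is a bipartite graph $\Reg(\mathcal T)$, with the nodes $v$ of $\mathcal T$ on one side and their starred copies $v^*$ on the other, that has the following property. There are Hamiltonian paths $Q_v$, $v\in V(\mathcal T)$, with a common starred first vertex, such that $Q_v$ has tip $v$, and the rotations of $Q_v$ yield exactly the paths $Q_u$ with $uv\in E(\mathcal T)$.
\end{lemma}

\begin{proof}
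Root $\mathcal T$ and number its nodes $v_1,\dots,v_k$ with children before parents. The graph consists of the path $Q_{v_k}=(v_1^*,v_1,\dots,v_k^*,v_k)$ and an edge $vu^*$ for each child $u$ of each node $v$. For such a child, let $Q_u$ be the rotation of $Q_v$ at $u^*$.

By induction from the root, for $i<k$ the path $Q_{v_i}$ agrees with $Q_{v_k}$ up to $v_i^*$, continues with the parent of $v_i$, and ends with $v_{i+1}^*,v_i$. So its pivots are $v_i^*$, which gives the path of the parent, and the starred copies of the children, which give their paths. The root has only the latter pivots.
\end{proof}

\subsection{Simulating a finite control}
Let $G$ be a graph with a start vertex $o$, nonnegative integer edge weights $w$, and a partition of its vertices into $\gamma$ \emph{groups}. A \emph{state} is a pair $s=(\alpha,\mu)$ of a \emph{counter} $\alpha\in\{0,\dots,R-1\}$, where $R\ge3$, and a \emph{mode} $\mu$ from a finite set $M$. A \emph{configuration} $(s,P)$ consists of a state and a Hamiltonian path of $G$ starting at $o$. Its \emph{view} is $(s,v)$, where $v$ is the tip of $P$.

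A \emph{run} is a finite sequence of configurations. Each of its steps either rotates $P$ and keeps $s$, or is a \emph{switch}, which keeps $P$ and passes to a different state whose counter differs by at most one modulo $R$. For a fixed run, let $A_s$ be the set of all $v$ such that the view $(s,v)$ occurs. We consider five conditions.
\begin{enumerate}[label=(R\arabic*)]
\item If one occurrence of a view is followed by a switch to $s'$, then all its occurrences are.
\item There is a nonnegative integer function $\psi$ on the views such that the \emph{energy} $w(P)+\psi(s,v)$ strictly decreases in every step.
\item Each $A_s$ contains at most one vertex of each group.
\item At each configuration $(s,P)$ of the run, no rotation other than the next step of the run leads to a vertex of $A_s$ and lowers the energy.
\item No edge of positive weight lies on a $4$-cycle, or on a path of length two whose ends are in the same group.
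\end{enumerate}

\begin{lemma}\label{lem:simulation}
There is a constant $C_0$ such that the following holds for every run satisfying \textup{(R1)--(R3)} and every $n\ge|V(G)|+C_0(R|M|+\gamma|M|^2)$. Some TSP instance on $n$ vertices, with nonnegative integer weights that are $O(R(1+\max w+\max\psi))$, has an improving 2-opt sequence at least as long as the run. If \textup{(R4)} and \textup{(R5)} hold too, then it is the only maximal improving sequence from its first tour.
\end{lemma}

\begin{proof}
The state will be kept in a register. During a switch, the tip of $P$ is parked at an auxiliary vertex, which tells the register where to go.

Let $\mathcal T$ consist of the path $(0,\dots,R-1)$ and, for each state $(\alpha,\mu)$, a leaf attached to $\alpha$. Consider a switch from $s=(\alpha,\mu)$ to $s'=(\alpha',\mu')$. Its \emph{route} is the path from $s$ to $s'$ in $\mathcal T$, which has at most $R+1$ edges. Its \emph{kind} is $(\mu,\mu',\alpha\bmod 3,\alpha'-\alpha)$, so there are at most $15|M|^2$ kinds. A kind with $|\alpha'-\alpha|=R-1$ determines $(s,s')$. In any other kind, the counters $\alpha$ of different pairs $(s,s')$ differ by at least three. Hence:
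\begin{itemize}
\item[$(*)$] Different routes of the same kind are disjoint, and no edge of $\mathcal T$ joins them.
\end{itemize}

\emph{The instance.} For each group and each kind, create vertices $\pi^*$ and $\pi$, and join $\pi^*$ to all vertices of the group. Let $\Pi$ be a path that visits all these vertices in the order $\pi_1^*,\pi_1,\pi_2^*,\pi_2,\dots$ and ends with one or more further new vertices, as many as are needed to have $n$ vertices in the end. Join its last vertex to $o$, and call the resulting extension of $G$ the graph $G^+$. Add $\Reg(\mathcal T)$ and a \emph{bridge} from its first vertex to $\pi_1^*$.

Put $L=R+3$ and $\Lambda=L(1+\max w+\max\psi)$. The edges defined so far are \emph{static}. An edge $e$ of $G$ gets weight $Lw(e)$, and all other static edges get weight $0$. Next we add \emph{closing edges} between $\mathcal T$ and $G^+$.
\begin{itemize}
\item For each view $(s,v)$ of the run, add the edge $sv$ with weight $10\Lambda+L\psi(s,v)$.
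\item For each switch from a view $(s,v)$ to a state $s'$, let $(q_0,\dots,q_\ell)$ be its route, and let $\pi$ belong to its kind and to the group of $v$. Add the edges $q_i\pi$, $0\le i\le\ell$, with weights $10\Lambda+L\psi(s,v)-1-i$.
\end{itemize}
These weights are well defined: $q_i$ and $\pi$ determine $(s,s')$ by $(*)$, and then $v$ by (R3). All remaining pairs of vertices get weight $30\Lambda$.

\emph{The sequence.} For a node $q$ of $\mathcal T$ and a Hamiltonian path $P^+$ of $G^+$ starting at $\pi_1^*$, let $\langle q,P^+\rangle$ be the tour formed by $Q_q$, the bridge, $P^+$, and the edge between the two tips. Rotating either of the two paths is a 2-opt move. We represent $(s,P)$ by $\langle s,\Pi P\rangle$. The weight of this tour is $10\Lambda$ plus $L$ times the energy, so each rotation of the run is an improving move.

For a switch, rotate $\Pi P$ at $\pi^*$, move the register along the route, and rotate at $\pi^*$ again. The static weight stays the same, and the closing edge passes through
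\[
sv,\ q_0\pi,\ q_1\pi,\ \dots,\ q_\ell\pi,\ s'v .
\]
These edges have strictly decreasing weights, because $\psi(s',v)\le\psi(s,v)-1$ and $1+\ell<L$.

\emph{Uniqueness.} Assume (R4) and (R5). Every static $4$-cycle has weight zero. Indeed, the vertices of $\Pi$ with neighbors in $G$ are pairwise nonadjacent. So a $4$-cycle through an edge of $G$ either lies in $G$, or consists of a vertex $\pi^*$ and a path of length two in $G$ with both ends in one group. In both cases (R5) applies.

Consider an improving move at a tour of our sequence. Static edges weigh at most $\Lambda$, and closing edges between $9\Lambda$ and $11\Lambda$. Thus the move adds only static and closing edges, and it does not increase the number of closing edges. It must remove the closing edge, since otherwise it would use a static $4$-cycle. It cannot also remove the bridge, since it would then add two closing edges. So the move rotates one of the two paths, and the new tips are joined by a closing edge.

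First let the tour be $\langle s,\Pi P\rangle$, and let $v$ be the tip of $P$. The register cannot move, because the only neighbor of $s$ in $\mathcal T$ has no closing edge to $v$. Pivots in $G$ are covered by (R4). A rotation at a vertex $\pi^*$ needs the closing edge $s\pi$. As $s$ is a leaf, it is the first or last node of the route that defines this edge. The tip during the corresponding switch lies in $A_s$ and in the group of $v$, so it equals $v$ by (R3). If $s$ is the last node, then $s\pi$ is heavier than $sv$. If $s$ is the first node, the move is the next one of our sequence by (R1).

Now let the closing edge be $q_i\pi$. By $(*)$, the register can move only along the current route. The tip $\pi$ has only the pivot $\pi^*$, which leads back to $v$, and $q_iv$ is a closing edge only for $i\in\{0,\ell\}$. So the only candidates are the previous and the next tour of our sequence, and only the latter is an improvement.
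\end{proof}

\subsection{The construction}
Let $p$ be an odd prime, let $m=p^2$, and let $r$ and $K$ be positive integers. The graph $G$ consists of $K$ \emph{copies} of one structure. We omit the index of the copy.

\paragraph{Sites and data edges.}
A copy has a \emph{site} $(\ell,u)$ for each \emph{layer} $\ell\in\{0,\dots,r+5\}$ and each $u\in\mathbb F_p^2$. Fix disjoint sets $I_0,I_1\subseteq\mathbb F_p$ of size $(p-1)/2$. A site $x=(\ell,u)$ with $\ell<r$ is joined by \emph{data edges} to the sites in
\[
Y(x)=\bigl\{(\ell+1,\,u+(\xi,\xi^2)) : \xi\in I_{\ell\bmod2}\bigr\}.
\]
The parabola is the classical Sidon set that goes back to Erd\H os and Tur\'an~\cite{ET1941}.

\paragraph{Columns.}
A \emph{column} consists of all sites with the same $u$ and the same value of $\ell\bmod5$. We number the columns of a copy by $j=1,\dots,5m$. Each site $x=(\ell,u)$ with $\ell\le r$ is joined to $x^+=(\ell+5,u)$ by a \emph{column edge}. For each column $j$, add vertices $b_j,c_j,d_j,g_j,h_j$ and the edges $b_jd_j$, $c_jd_j$, $g_jh_j$. Join $c_j$ and $h_j$ to all sites of the column. Join $b_j$ to its last site, which lies in a layer above $r$. For each $u\in\mathbb F_p^2$, add a vertex $t_u$ adjacent to all $b_j$ of the copy.

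\paragraph{The register.}
Each copy has nodes $z_0,\dots,z_{10m}$. Let $\mathcal Z$ be the tree in which these nodes form a path in each copy, and in which the nodes $z_0$ of consecutive copies are adjacent. Add $\Reg(\mathcal Z)$ to $G$. Within each copy, add the edges $z_{2j-1}c_j$, $z_{2j}b_j$, and $z_kg_j$ for all $j$ and $k$. Since $\mathcal Z$ has maximum degree at most three, we can fix a coloring of its nodes with ten colors in which distinct nodes at distance at most two differ.

\paragraph{Spacers.}
Our Hamiltonian paths will be assembled from the following pieces, in this order:
\begin{enumerate}
\item for each column $j$ of each copy, a \emph{shelf}, which starts at $c_j$ and ends at $d_j$;
\item for each $u$ in each copy, a \emph{slot}, which starts at $(0,u)$ and ends at $t_u$;
\item for each column $j$ of each copy, the edge from $g_j$ to $h_j$;
\item a path $Q_z$ of the register.
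\end{enumerate}
Join the end of each piece to the start of the next through a new vertex of degree two. Join the start vertex $o$ to the start of the first shelf. We call $o$ and these new vertices \emph{spacers}.

\paragraph{Groups and weights.}
Each column is a group, and every other vertex is a group by itself. Put $R=rm$ and $N=KR$. List the sites in the layers $0,\dots,r-1$ as $x_1,\dots,x_N$, sorted by copy, then by layer, and then by a fixed order of $\mathbb F_p^2$. Let
\[
B_i=(100m)^{N+1-i}\qquad\text{and}\qquad W_i(k)=(10m+1-k)B_i .
\]
If $y\in Y(x_i)$ lies in column $j$, the data edge $x_iy$ has weight $12\,W_i(2j)$. All other edges have weight $0$. Note that $G$ has $N+O(Km)$ vertices and $O(Km)$ groups.

\begin{lemma}\label{lem:R5}
The graph $G$ satisfies \textup{(R5)}.
\end{lemma}

\begin{proof}
A data edge joins different columns, and a site has at most one neighbor in each column other than its own. This proves the statement about paths of length two.

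Suppose that a data edge lies on a $4$-cycle. Apart from sites, its ends are adjacent only to vertices $c_j$ and $h_j$ and to spacers that precede slots. No two of these vertices are adjacent, and such a spacer is adjacent to only one site. Moreover, $c_j$ or $h_j$ cannot complete the cycle, by the first paragraph. So the cycle consists of four sites.

The layer changes by $\pm1$ along data edges and by $\pm5$ along column edges. If the cycle has a column edge, it therefore consists of two opposite column edges and two data edges with the same parameter $\xi$ that lie five layers apart. This contradicts $I_0\cap I_1=\emptyset$.

It remains to exclude four data edges. As $p$ is odd, the sum $(\xi,\xi^2)+(\zeta,\zeta^2)$ determines the multiset $\{\xi,\zeta\}$. If the cycle lies in two layers, its two pairs of opposite edges have equal sums. If it lies in three layers, its two paths from the lowest to the highest site have equal sums, and each has one parameter in $I_0$ and one in $I_1$. In both cases, two adjacent edges between the same two layers have the same parameter. They then coincide, a contradiction.
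\end{proof}

\subsection{Standard paths and operations}
A \emph{matching of depth $i$} is an injective map $f$ on $\{x_1,\dots,x_i\}$ with $f(x)\in Y(x)$. The \emph{strand} of $(0,u)$ is the path obtained from this site by applying $f$ as long as possible. Its last site is a \emph{front}. If $f$ is defined on a whole layer, it maps this layer onto the next one. Hence the fronts of a copy lie in at most two consecutive layers, and each column contains at most one front. The sites of column $j$ that lie on no strand form a nonempty final segment of the column. This segment, followed by $b_j$, is the \emph{tail} of column $j$. If the column contains a front $x$, its tail starts at $x^+$.

The \emph{standard path} $P(f,z)$ is the following Hamiltonian path. The slot of $u$ consists of the strand of $(0,u)$, the tail of the column of its front, and $t_u$. Shelf $j$ is $(c_j,d_j)$ if column $j$ contains a front. Otherwise it consists of $c_j$, the tail of column $j$, and $d_j$. The register is traversed along $Q_z$.

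We use five \emph{operations}, each of which leads from a standard path $P(f,z)$ to a standard path by at most six rotations. Below, $x=x_i$ is the current site, $a$ is its column, $Y=Y(x)$, and $z$ belongs to the copy of $x$.

\paragraph{Walk.} One rotation in the register moves $z$ to a prescribed neighbor in $\mathcal Z$.

\paragraph{Test.} Let $f$ have depth $i-1$, let $y\in Y$ lie in column $j$, and let $z=z_{2j-1}$. Call $y$ \emph{free} if it is not in the image of $f$. If $y$ is free, shelf $j$ begins with $c_j,y$. Otherwise $y$ is a front and the shelf is $(c_j,d_j)$. Rotate twice at $c_j$. The intermediate tip is $y$ if $y$ is free, and $d_j$ if not.

\paragraph{Link.} Let $f$ have depth $i-1$, let $y\in Y$ be free and lie in column $j$, and let $z=z_{2j}$. Then $x$ is the front in some slot $u$. The rotations in Table~\ref{tab:link} extend $f$ by $f(x)=y$.

\begin{table}[ht]
\centering
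\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l}
Pivot & Resulting path\\\hline
 & $\dots\,c_j\,[y\cdots b_j]\,d_j\,\dots\,x\,[x^+\cdots b_a]\,t_u\,\dots\,z$\\
$b_j$ & $\dots\,c_j\,[y\cdots b_j]\,z\,\dots\,t_u\,[b_a\cdots x^+]\,x\,\dots\,d_j$\\
$c_j$ & $\dots\,c_j\,d_j\,\dots\,x\,[x^+\cdots b_a]\,t_u\,\dots\,z\,[b_j\cdots y]$\\
$x$ & $\dots\,c_a\,d_a\,\dots\,x\,[y\cdots b_j]\,z\,\dots\,t_u\,[b_a\cdots x^+]$\\
$c_a$ & $\dots\,c_a\,[x^+\cdots b_a]\,t_u\,\dots\,z\,[b_j\cdots y]\,x\,\dots\,d_a$\\
$b_a$ & $\dots\,c_a\,[x^+\cdots b_a]\,d_a\,\dots\,x\,[y\cdots b_j]\,z\,\dots\,t_u$\\
$b_j$ & $\dots\,c_a\,[x^+\cdots b_a]\,d_a\,\dots\,x\,[y\cdots b_j]\,t_u\,\dots\,z$
\end{tabular}
\caption{The link operation. Brackets enclose the initial tails of columns $j$ and $a$. Each row displays only the shelf in use.}
\label{tab:link}
\end{table}

\paragraph{Unlink.} Let $f$ have depth $i$, let $y=f(x)$ lie in column $j$, and let $z=z_{2j}$. The same six rotations in reverse order remove $x$ from the domain of $f$.

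\paragraph{Read.} Let $f$ have depth $i$. Rotate at $g_a$, $x$, $x$, and $g_a$. The first rotation does not affect the slots, so the tips are $z,h_a,f(x),h_a,z$.

\medskip
Let $Z$ be the set of nodes with the color of $z$, let $T$ be the set of all $t_u$ of the copy, and let $D=\{d_j:\text{column $j$ meets }Y\}$. The tips of the operations other than walks pass through the following sets:
\begin{equation}\label{eq:tips}
\begin{array}{ll}
\text{test:}& Z,\ \ Y\cup D,\ \ Z;\\
\text{link (reversed for unlink):}& Z,\ \ D,\ \ Y,\ \ \{x^+\},\ \ \{d_a\},\ \ T,\ \ Z;\\
\text{read:}& Z,\ \ \{h_a\},\ \ Y,\ \ \{h_a\},\ \ Z.
\end{array}
\end{equation}
Consecutive sets in each list are disjoint.

\subsection{The search}
We start from the standard path of the empty matching and the node $z_0$ of the first copy, and execute $\textsc{Visit}(1)$. The procedure $\textsc{Visit}(i)$ performs lines 1--8 for $j=1,\dots,5m$, and then line 9.
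\begin{enumerate}
\item Walk from $z_{2j-2}$ to $z_{2j-1}$.
\item If $i<N$ and column $j$ contains a site $y\in Y(x_i)$, test $y$.
\item Walk to $z_{2j}$. Skip lines 4--8 unless line 2 found a free site $y$.
\item Link $x_i$ to $y$.
\item Walk back to $z_0$, and on to the node $z_0$ of the next copy if $x_{i+1}$ lies there.
\item Execute $\textsc{Visit}(i+1)$.
\item For $\nu=\lfloor\log_2(10m)\rfloor,\dots,0$, do the following. Read $f(x_i)$, and let $j$ be its column. If the binary digit of $2j$ with value $2^\nu$ is one, walk forward until the index $k$ of the node satisfies $k\equiv2^\nu\pmod{2^{\nu+1}}$.
\item Unlink $x_i$ from $f(x_i)$.
\item Walk back to $z_0$, and on to the node $z_0$ of the previous copy if $i>1$ and $x_{i-1}$ lies there.
\end{enumerate}
Line 7 starts at $z_0$ and ends at $z_{2j}$. It thus recovers the loop variable after the recursive call, so no stack is needed. Each edge of a longer walk counts as a separate operation.

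We turn the execution into a run by assigning a state to every rotation and switching between consecutive rotations. The counter is $i\bmod R$. The mode consists of
\begin{itemize}
\item the line, the type of operation, and the number of the rotation within the operation;
\item the colors of the nodes at which the operation starts and ends;
\item the value of $\nu$ (in line 7), and one bit for the result of the latest test or read.
\end{itemize}
The bit is updated in the switch that follows the relevant tip, and it is reset in line 1. There are $O(\log m)$ modes. Consecutive states differ, either in the number of the rotation or, after a walk, in the color of the first node.

\subsection{Correctness}

\begin{lemma}\label{lem:R123}
The run satisfies \textup{(R1)--(R3)}, with $\max\psi=O(mB_1)$.
\end{lemma}

\begin{proof}
In a walk, the tip and the two colors determine both nodes and tell us whether the rotation has been made. The site $x_i$ lies in the copy of the first node. In any other operation, $x_i$ lies in the copy of the tip, and \eqref{eq:tips} tells us whether the rotation has been made. So, by means of the counter, every view determines $i$. The view after a rotation also determines the next state, or that the run ends: every decision of the procedure depends only on $i$, the mode, and the tip. This proves (R1).

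Within one copy, the sites of $A_s$ lie in $Y(x)\cup\{x^+\}$ for a single site $x$. They lie in different columns, which proves (R3).

For (R2), Table~\ref{tab:levels} assigns a \emph{level} to each operation of $\textsc{Visit}(i)$ that starts at $z_k$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l||l|l}
Operation & Level & Operation & Level\\\hline
walk, lines 1 and 3 & $W_i(k)$ & read, line 7 & $4\cdot2^\nu$\\
test, line 2 & $W_i(k)+1$ & walk, line 7 & $3\cdot2^\nu-(k\bmod2^\nu)$\\
link, line 4 & $W_i(k)+B_i-1$ & unlink, line 8 & $1$\\
walk, line 5 & $B_i-10m-2+k$ & walk, line 9 & $41m+k$
\end{tabular}
\caption{The levels of the operations.}
\label{tab:levels}
\end{table}

For an operation that starts at the path $P_0$, let $\Theta$ be its level plus the integer $w(P_0)/12$. We claim that $\Theta$ strictly decreases from each operation to the next.
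\begin{itemize}
\item Up to the start of a link, this follows from $W_i(k-1)=W_i(k)+B_i$.
\item A link adds $W_i(2j)$ to $w(P_0)/12$, and the decreasing levels in line 5 are at most $B_i-2$.
\item Line 6 starts at level $(10m+1)B_{i+1}<B_i-10m-2$.
\item Line 6 ends at level at least $41m$. The levels in line 7 start at no more than $40m$, decrease, and stay above $1$.
\item An unlink subtracts $W_i(2j)$ from $w(P_0)/12$. The next level is $W_i(2j)$, or $51m<W_i(10m)$ if $j=5m$.
\item If line 9 directly follows line 3, the level drops from $2B_i$ to $51m$. It then decreases throughout line 9.
\end{itemize}
Define the energy of a configuration $(s,P)$ as $12\,\Theta$ minus the number of steps made since the current operation began. This number is at most $11$, so the energy strictly decreases along the run. It remains to check that $\psi=\text{energy}-w(P)$ depends only on the view. The view determines the number of steps, so we need only consider $\Theta-w(P)/12$.

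For a walk or test, this quantity is the level, and the view determines the level. For a link, it is $W_i(2j)+B_i-1$ before the edge $xy$ is added, and $B_i-1$ afterwards. For an unlink, it is $1$ before $xy$ is removed, and $W_i(2j)+1$ afterwards. For a read, it is $4\cdot2^\nu$, plus $W_i(2j)$ while the tip is $y=f(x)$. Whenever $j$ appears in these expressions, the tip is $z_{2j}$, $d_j$, or $y$, and so it determines $j$. All these values lie between $1$ and $O(mB_1)$, which gives $0\le\psi=O(mB_1)$.
\end{proof}

Note that $\psi(s,t_u)$ has the same value for all vertices $t_u\in A_s$ of one copy.

\begin{lemma}\label{lem:R4}
The run satisfies \textup{(R4)}.
\end{lemma}

\begin{proof}
Let $(s,P)$ be a configuration of the run, with tip $v$. It occurs just before or just after a rotation of the run in state $s$. Call the pivot of that rotation \emph{scheduled}. Rotating at the scheduled pivot is the next step of the run in the first case and raises the energy in the second.

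Consider any rotation of $P$ that leads to some $v'\in A_s$. We show that its pivot is scheduled or that $v,v'\in T$. This suffices: in the latter case, two edges of weight zero are exchanged and $\psi$ does not change.

No operation removes an edge at a spacer, so a spacer is never a pivot. Consequently, unless the pivot is starred, $v'$ lies in the copy of $v$. If $s$ does not belong to a walk, then the part of $A_s$ in this copy is contained in the two consecutive sets of \eqref{eq:tips} that belong to $s$.

\emph{Case 1: $v$ is a node of $\mathcal Z$.} Then $P$ is a standard path. By Lemma~\ref{lem:register}, a starred pivot leads to a neighbor of $v$ in $\mathcal Z$. By the coloring, this neighbor is in $A_s$ only if the rotation is the scheduled one of a walk. A pivot $g_j$ leads to $h_j$, which is in $A_s$ only for a read with $j=a$, where $g_a$ is scheduled. There is at most one further pivot, $b_j$ or $c_j$. It is scheduled in a test, link, or unlink. In a walk or read it leads to a site, to $d_j$, or to some $t_u$, none of which is in $A_s$.

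\emph{Case 2: $v$ is not a node of $\mathcal Z$, but $v'$ is.} The register path $Q_z$ from the start of the operation is still a subpath of $P$, and $v$ has no starred neighbor. The only node with an unstarred neighbor on $P$ is $z$, so $v'=z$. As $Z$ is one of the two sets of $s$, the scheduled pivot also leads to $z$. Hence the two pivots agree.

In the remaining cases, neither $v$ nor $v'$ is a node of $\mathcal Z$.

\emph{Case 3: $v\in D\cup\{d_a\}$.} The only possible pivots are the vertices $b$ and $c$ of the same column. In a link or unlink, Table~\ref{tab:link} shows that they lead to the previous and the next row. Only the scheduled one of these two tips is in $A_s$. In a test, $v=d_j$ and $c_j$ is scheduled. Here $b_j$ lies between some $t_u$ and a site in a layer above $r$, and neither of these is in $A_s$.

\emph{Case 4: $v\in T$.} Then $v'\in T$, or $v'=d_a$ and the pivot is scheduled.

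\emph{Case 5: $v\in Y\cup\{x^+,h_a\}$.} Suppose first that $v'\in Y$. Both $x$ and the pivot are common neighbors of $v$ and $v'$. By Lemma~\ref{lem:R5}, the data edge $xv'$ lies on no $4$-cycle, so the pivot is $x$. If $v\in\{x^+,h_a\}$, this pivot is scheduled. If $v\in Y$, then $P$ contains no edge from $x$ to $Y$, so the rotation cannot lead to $v'$.

Suppose next that $v'\in D$. Then $v\in Y$. The pivot is adjacent to $v$ and $v'$ and is not a spacer, so it is the vertex $c_j$ of the column of $v$. This pivot is scheduled.

Otherwise $v'\in\{x^+,h_a,d_a\}$. Then $\{v'\}$ is one of the two sets of $s$, so the scheduled pivot leads to $v'$.
\end{proof}

\begin{lemma}\label{lem:length}
The run has at least $\bigl(\frac{p-1}{2e}\bigr)^N$ steps.
\end{lemma}

\begin{proof}
Every matching of depth $N-1$ is produced by a link, and it has at most one extension to depth $N$. A matching of depth $N$ is an independent choice of a perfect matching in each of $Kr$ bipartite graphs. These graphs have $m$ vertices on each side and are regular of degree $d=(p-1)/2$. By the theorem of Egorychev~\cite{Ego1981} and Falikman~\cite{Fal1981}, a doubly stochastic $m\times m$ matrix has permanent at least $m!/m^m$. So each graph has at least $d^m m!/m^m\ge(d/e)^m$ perfect matchings.
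\end{proof}

It only remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $r=\lceil\log^3n\rceil$. By Bertrand's postulate, choose a prime $p$ between $\sqrt n/r$ and $2\sqrt n/r$. For a constant $C_1$, put
\[
K=\Bigl\lfloor\Bigl(1-\frac{C_1}{\log n}\Bigr)\frac{n}{rm}\Bigr\rfloor .
\]
Then $Km\le n/r$ and $rm\le4n/r$. Lemma~\ref{lem:simulation} therefore requires
\[
N+O(Km\log^2m+rm\log m)=N+O(n/\log n)
\]
vertices, with an implied constant that does not depend on $C_1$. This is at most $n$ if $C_1$ is large enough. By Lemmas~\ref{lem:R5}, \ref{lem:R123}, and~\ref{lem:R4}, we obtain an instance on $n$ vertices and a tour with a unique maximal improving sequence. Since $N=n-O(n/\log n)$, Lemma~\ref{lem:length} shows that the logarithm of its length is at least
\[
N\log\frac{p-1}{2e}=\tfrac12n\log n-O(n\log\log n).
\]
The weights are $O(RmB_1)$ and so have $O(n\log n)$ bits. Finally, as in~\cite{Kre1989,HHH2026b}, adding the largest weight to every edge makes the instance metric and does not change which moves are improving.
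\end{proof}

\begin{remark}\label{rem:worst}
Conditions \textup{(R1)--(R3)} do not use the absence of $4$-cycles. If $Y(x)$ is the whole next layer, the same construction gives an improving sequence, no longer unique, of length at least $(m!)^{Kr}\ge(m/e)^N=n!/(\log n)^{O(n)}$.
\end{remark}

\section{\texorpdfstring{The block rule needs at most $(n!)^{1/2+o(1)}$ iterations}{The upper bound}}\label{sec:upper}

Most of this section is devoted to the count of weights.

\thmcount*

Let $V$ be the vertex set. For each weight attained by a 2-optimal tour, fix one such tour and orient it. Let $\sigma\colon V\to V$ be the successor map of a uniformly random one of these tours. Then $w(\sigma)=\sum_v w(v\sigma(v))$ is uniformly distributed on the attained weights, so we have to show
\begin{equation}\label{eq:goal}
H(w(\sigma))\le\tfrac12n\log n+O(n\log\log n).
\end{equation}

A \emph{conflict} is a quadruple $(u,v,v',z)$ of distinct vertices with
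\[
w(uv)+w(v'z)>w(uv')+w(vz).
\]
For a conflict, 2-optimality rules out that $\sigma(u)=v$ and $\sigma(v')=z$ both hold. For a matrix $p$ indexed by $V$, let $\Gamma(p)$ be the sum of $p(u,v)\,p(v',z)$ over all conflicts.

\subsection{Making the successors nearly independent}
We use the pinning method of Montanari~\cite{Mon2008} and of Raghavendra and Tan~\cite{RT2012}. Versions for sets of coordinates are also known; see, for example,~\cite{BV2024}. We include the short proof of the version that we need.

Let $J=\lceil n/\log n\rceil$. Independently of $\sigma$, choose $j$ uniformly from $\{0,\dots,J-1\}$, and then a uniformly random set $F\subseteq V$ of size $j$. Put $\Phi=(F,\sigma|_F)$. Then
\begin{equation}\label{eq:info}
I(\sigma;\Phi)\le J\log n=O(n).
\end{equation}
The matrix $p_\Phi(u,v)=\Pr[\sigma(u)=v\mid\Phi]$ is doubly stochastic and has zero diagonal. For $A\subseteq V$, let $K_\Phi(A)$ be the relative entropy of the conditional law of $\sigma|_A$ given $\Phi$ with respect to the product of its marginals.

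\begin{lemma}\label{lem:pinning}
If $A$ is a uniformly random set of $\ell$ vertices, independent of $\sigma$ and $F$, then $\E K_\Phi(A)\le\binom\ell2(\log n)^2/n$. Moreover, $\E\,\Gamma(p_\Phi)\le n\log^2n$.
\end{lemma}

\begin{proof}
For $i<n$, let $h_i$ be the average of $H(\sigma(v)\mid\sigma|_{F'})$ over all sets $F'$ of size $i$ and all $v\notin F'$. Put $h_i=0$ for $i\ge n$. Then $\log n\ge h_0\ge h_1\ge\dots\ge0$. The vertices of $A\cap F$ do not contribute to $K_\Phi(A)$. Given $j$ and $\ell'=|A\setminus F|$, the chain rule shows that the mean of $K_\Phi(A)$ is
\[
\sum_{i=0}^{\ell'-1}(h_j-h_{j+i})\le\sum_{i=0}^{\ell-1}(h_j-h_{j+i}).
\]
By telescoping, the average of $h_j-h_{j+i}$ over $j$ is at most $i(\log n)/J$. This proves the first claim.

By \eqref{eq:null}, the conflicts with given $u$ and $v'$ contribute at most $K_\Phi(\{u,v'\})$ to $\Gamma(p_\Phi)$. Summing over $u$ and $v'$ and using the first claim with $\ell=2$ gives the second.
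\end{proof}

\subsection{Independent successors}
Put $k=\lceil\log^4n\rceil$ and $\lambda=1/k$. In this subsection, $p$ is any doubly stochastic matrix on $V$ with zero diagonal. Let $\tau(u)$, $u\in V$, be independent random variables with
\[
\Pr[\tau(u)=\bot]=1-\lambda\qquad\text{and}\qquad\Pr[\tau(u)=v]=\lambda\,p(u,v).
\]
We bound the entropy of $S=\sum_u w(u\tau(u))$, where $w(u\bot)=0$.

Let $(U_0,U_1,U_2)$ be the Markov chain with transition matrix $p$ and uniform $U_0$. Then $U_1$ is also uniform, so $\eta:=H(U_1\mid U_0)=H(U_2\mid U_1)$. For a triple $(u,v,z)$ with $p(u,v)\,p(v,z)>0$, define
\[
\kappa(u,v,z)=\bigl(\lfloor-\log p(u,v)\rfloor,\lfloor-\log p(v,z)\rfloor\bigr),\qquad
\delta(u,v,z)=w(uv)-w(vz).
\]
Two such triples $(u,v,z)$ and $(u,v',z)$ are \emph{twins} if they agree in $\kappa$ and $\delta$. Let $t(u,v,z)$ be the number of twins of $(u,v,z)$, including itself, and put
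\[
\beta=\E\log t(U_0,U_1,U_2).
\]
The next lemma shows that, if there are few conflicts, $\eta$ can substantially exceed $\frac12\log n$ only through twins. The lemma after it shows that this excess does not contribute to $H(S)$.

\begin{lemma}\label{lem:twostep}
$2\eta\le\log n+\beta+\log\bigl(1+2e^2\,\Gamma(p)/n\bigr)+O(\log\log n)$.
\end{lemma}

\begin{proof}
Evaluate $\kappa$ and $\delta$ at $(U_0,U_1,U_2)$. Then
\[
2\eta=H(U_1,U_2\mid U_0)\le H(U_2)+H(\kappa)+H(\delta\mid U_0,U_2,\kappa)+H(U_1\mid U_0,U_2,\kappa,\delta).
\]
The first term is $\log n$, and the last is at most $\beta$. Both components of $\kappa$ are nonnegative integers with mean at most $\eta\le\log n$, so $H(\kappa)=O(\log\log n)$.

For the third term, partition the triples into classes according to $(u,z,\kappa)$. Consider a class of $a$ triples on which $\delta$ takes $\rho$ values. At least $a(\rho-1)/2$ ordered pairs $(v,v')$ of its middle vertices satisfy $\delta(u,v,z)>\delta(u,v',z)$. Each such pair gives a conflict $(u,v,v',z)$. Here the four vertices are distinct, since $p$ has zero diagonal and $\delta=0$ if $u=z$.

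By the definition of $\kappa$, the term $p(u,v)\,p(v',z)$ is at least $e^{-2}p(u,v'')\,p(v'',z)$ for every triple $(u,v'',z)$ of the class. So the class contributes at least
\[
\frac{\rho-1}{2e^2}\sum_{v''}p(u,v'')\,p(v'',z)
\]
to $\Gamma(p)$. The last sum is $n$ times the probability of the class, and different classes give different conflicts. Hence $\Gamma(p)\ge n(\E\rho-1)/(2e^2)$. Since $H(\delta\mid U_0,U_2,\kappa)\le\E\log\rho\le\log\E\rho$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:ties}
$H(S)\le\lambda n\bigl(\eta-\beta/2+O(\log\log n)\bigr)$.
\end{lemma}

\begin{proof}
We add the summands one at a time and bound the increments of the entropy, as is usual for random walks~\cite{KV1983}. Fix a linear order $\prec$ on $V$. For a vertex $u$, let $S_u^-$ be the sum over the vertices before $u$, and let $S_u=S_u^-+w(u\tau(u))$. Denote their probability mass functions by $P$ and $Q$. Then $H(S)$ is the sum over $u$ of
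\begin{equation}\label{eq:increment}
H(S_u)-H(S_u^-)=\E\log\frac{P(S_u^-)}{Q(S_u)} .
\end{equation}
Since $Q\ge(1-\lambda)P$, the event $\tau(u)=\bot$ contributes at most $-(1-\lambda)\log(1-\lambda)\le\lambda$ to this expectation.

\emph{Exchanging twins.} Consider the event $\tau(u)=v$, where $p(u,v)>0$. Call a vertex $v'\prec u$ a \emph{partner} if
\[
v\prec u,\qquad\tau(v)=\bot,\qquad z:=\tau(v')\ne\bot,
\]
and $(u,v,z)$ and $(u,v',z)$ are twins. Let $X_{uv}$ be the number of partners. It depends only on the values of $\tau$ before $u$.

Fix an outcome of these values that has probability $q>0$ and sum $s$. From it we obtain $1+X_{uv}$ outcomes of the values up to and including $u$. One of them just sets $\tau(u)=v$. For each partner $v'$, another one sets
\[
\tau(u)=v',\qquad\tau(v)=z,\qquad\tau(v')=\bot
\]
and keeps all other values. All of them have sum $s+w(uv)$, because twins satisfy $w(uv')+w(vz)=w(uv)+w(v'z)$. The first has probability $q\lambda p(u,v)$. Since twins agree in $\kappa$, each of the others has probability
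\[
q\lambda\,p(u,v')\,\frac{p(v,z)}{p(v',z)}\ge e^{-2}q\lambda\,p(u,v).
\]
For fixed $u$ and $v$, the new outcome determines the old one and the partner, if any. Hence no outcome is counted twice, and
\[
Q(s+w(uv))\ge e^{-2}\lambda\,p(u,v)\,P(s)\,\E[1+X_{uv}\mid S_u^-=s].
\]
We insert this into \eqref{eq:increment}, apply Jensen's inequality, and sum over $u$. This gives
\begin{equation}\label{eq:order}
H(S)\le\lambda n\,(3+\log k+\eta)-\lambda\sum_{u,v}p(u,v)\,\E\log(1+X_{uv}).
\end{equation}

\emph{A random order.} Inequality \eqref{eq:order} holds for every order. We average it over the order given by independent uniform times $\theta_v\in[0,1]$. Fix $u$ and $v$ with $p(u,v)>0$, and let
\[
\bar t=\sum_{z:\,p(v,z)>0}p(v,z)\,t(u,v,z).
\]
Given $\theta_u=\theta$, the event that $v\prec u$ and $\tau(v)=\bot$ has probability $\theta(1-\lambda)$. Conditionally on $\theta_u=\theta$ and this event, $X_{uv}$ is a sum of independent indicators, one for each $v'\notin\{u,v\}$. As twins satisfy $p(v',z)\ge p(v,z)/e$, its mean $\mu$ is at least $\theta\lambda(\bar t-1)/e$. Thus $1+\mu\ge\theta\lambda\bar t/e$. Under the same conditioning,
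\[
\E\frac1{1+X_{uv}}=\int_0^1\E\,y^{X_{uv}}\,dy\le\int_0^1e^{-\mu(1-y)}\,dy\le\frac2{1+\mu}.
\]
By Jensen's inequality, the conditional mean of $\log(1+X_{uv})$ is at least $\log\frac{1+\mu}2$. Removing the conditioning, we obtain
\[
\E\log(1+X_{uv})\ge(1-\lambda)\int_0^1\theta\log\frac{\theta\lambda\bar t}{2e}\,d\theta\ge\tfrac12\log\bar t-O(\log\log n),
\]
where we used $\lambda\log\bar t\le\lambda\log n\le1$. Finally, $\log\bar t\ge\sum_zp(v,z)\log t(u,v,z)$. So the sum in \eqref{eq:order} has average at least $n(\beta/2-O(\log\log n))$.
\end{proof}

In the combination of the two lemmas, $\beta$ cancels:
\begin{equation}\label{eq:independent}
H(S)\le\lambda n\Bigl(\tfrac12\log n+\tfrac12\log\bigl(1+2e^2\,\Gamma(p)/n\bigr)+O(\log\log n)\Bigr).
\end{equation}

\subsection{Counting weights and iterations}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Independently of $\sigma$ and $F$, put each vertex independently and uniformly into one of $k$ sets $A_1,\dots,A_k$. Let $\Sigma_i=\sum_{v\in A_i}w(v\sigma(v))$. Since $w(\sigma)=\sum_i\Sigma_i$, symmetry and \eqref{eq:info} give
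\begin{equation}\label{eq:split}
H(w(\sigma))\le O(n)+k\,H(\Sigma_1\mid\Phi).
\end{equation}

Given $\Phi$ and $A_1$, use Lemma~\ref{lem:marton} to couple $\sigma|_{A_1}$ with a map $\tau$ on $A_1$ that has the same marginals and independent values. Set $\tau=\bot$ outside $A_1$. Given only $\Phi$, the map $\tau$ has the law of the previous subsection with $p=p_\Phi$. By \eqref{eq:independent}, Jensen's inequality, and Lemma~\ref{lem:pinning}, its sum $S$ satisfies
\[
H(S\mid\Phi)\le\lambda n\bigl(\tfrac12\log n+O(\log\log n)\bigr).
\]

Let $\Delta$ be the number of vertices of $A_1$ at which $\sigma$ and $\tau$ differ. Lemma~\ref{lem:pinning}, applied for each size of $A_1$, gives $\E K_\Phi(A_1)\le\frac12\lambda^2n\log^2n$. By Lemma~\ref{lem:marton} and the Cauchy--Schwarz inequality,
\[
\E\Delta\le\sqrt{\tfrac12\,\E|A_1|\;\E K_\Phi(A_1)}\le\tfrac12\lambda^{3/2}n\log n\le\frac{\lambda n}{2\log n}.
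\]
The sum $\Sigma_1$ is determined by $S$ and the list of the triples $(v,\sigma(v),\tau(v))$ at these $\Delta$ vertices. This list has entropy at most $\log(n+1)+3\,\E\Delta\log n=O(\lambda n)$. Hence $H(\Sigma_1\mid\Phi)\le H(S\mid\Phi)+O(\lambda n)$. Together with \eqref{eq:split} and $k\lambda=1$, this proves \eqref{eq:goal}.
\end{proof}

The bound for the block rule follows by applying this count to each block.

\thmupper*

\begin{proof}
Let $B=\lceil\log n\rceil$. The $B$ intervals of positions cut the tour into $B$ paths, the \emph{blocks}. An improving inner move permutes the interior vertices of one block and lowers its weight, and it leaves the other blocks unchanged. So at most $B\lceil n/B\rceil!=e^{O(n)}$ inner moves can occur in a row.

Call a stored tour \emph{settled} if it has no improving inner move. Every move of the block rule that is not inner starts at a settled tour, and these tours have pairwise different weights. It therefore suffices to bound the number of weights of settled tours.

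There are at most $n^BB^n=(\log n)^{O(n)}$ choices for the ends and the vertex sets of the blocks. Fix such a choice, and consider a block with $n_i$ vertices. In the instance induced by these vertices, give the edge between the two ends a sufficiently negative weight. If the tour is settled, the block and this edge form a 2-optimal tour of the modified instance. Indeed, no improving move removes this edge, and all other moves are inner moves.

By Theorem~\ref{thm:count}, the block has at most $n^{n_i/2}(\log n)^{O(n_i)}$ possible weights. Since $\sum_in_i=n+B$, the settled tours have at most $n^{n/2}(\log n)^{O(n)}=\sqrt{n!}\,(\log n)^{O(n)}$ weights in total. Multiplying by $e^{O(n)}$ for the inner moves completes the proof.
\end{proof}

\end{document}
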